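\documentclass[reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\lv}{\langle v\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Compressible Euler limit of the Boltzmann equation with strong boundary layers in a slab}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the small Knudsen number limit of the hard-sphere Boltzmann equation between two diffusely reflecting plates. In general the limiting Euler flow has neither the temperature nor the tangential velocity of the plates, and a Prandtl layer of order one appears. For planar flows and well-prepared data, we justify the Euler--Prandtl--Knudsen expansion to every order, on any time interval on which the Euler flow and the layer are smooth. There is no restriction on the Mach number, the slip velocity or the temperature ratio. In particular, the solution stays within $O(\sqrt\e)$ of the Euler--Prandtl Maxwellian, uniformly up to the plates. The obstacle is a term of size $\e^{-1/2}$ in the energy estimate, which the collisions do not damp. We regard the layer as half of a viscous contact wave. A correction by the anti-derivative of the mass removes the singular term from the linearly degenerate fields, and a weight given by the temperature of the layer cancels what remains in the acoustic fields.
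\end{abstract}

\section{Introduction}

We consider a gas of hard spheres between two parallel plates. Its distribution function $F(t,x,v)\ge0$ solves
\begin{equation}\label{BE}
\D F:=\p_tF+v_1\p_xF=\frac1\e Q(F,F),\qquad t>0,\quad 0<x<1,\quad v=(v_1,v_\parallel)\in\R\times\R^2,
\end{equation}
where $\e>0$ is the Knudsen number and
\[
Q(F,G)=\frac12\int_{\R^3}\int_{S^2}|(v-v_*)\cdot\omega|\,\big(F'G'_*+G'F'_*-FG_*-GF_*\big)\,d\omega\, dv_*,
\]
with $v'=v-((v-v_*)\cdot\omega)\omega$ and $v'_*=v+v_*-v'$. The Maxwellians are
\[
M_{[\rho,u,\theta]}=\rho(2\pi\theta)^{-3/2}\exp\Big(-\frac{|v-u|^2}{2\theta}\Big).
\]
The plate $x=a$, $a\in\{0,1\}$, has a smooth temperature $\theta^w_a(t)>0$ and a smooth tangential velocity $U^w_a(t)\in\R^2$. It reflects the molecules diffusely. With the outer normals $n_0=-1$, $n_1=1$, this means
\begin{equation}\label{BC}
F(t,a,v)=\B F:=M^w_a(t,v)\int_{n_av_1'>0}|v_1'|F(t,a,v')\,dv'\qquad\text{for }n_av_1<0,
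\end{equation}
where $M^w_a=(2\pi/\theta^w_a)^{1/2}M_{[1,(0,U^w_a),\theta^w_a]}$. As $\e\to0$, one expects $F$ to approach a local Maxwellian whose parameters solve the compressible Euler system
\begin{equation}\label{Eu}
\begin{cases}
\rho_t+(\rho u_1)_x=0,\\
(\rho u)_t+(\rho u_1u+pe_1)_x=0,\qquad\qquad p=\rho\theta,\\
\big(\tfrac32p+\tfrac12\rho|u|^2\big)_t+\big((\tfrac52p+\tfrac12\rho|u|^2)u_1\big)_x=0,
\end{cases}
\qquad u_1|_{x=0,1}=0.
\end{equation}
No condition on $\theta$ or $u_\parallel$ can be added at the plates. The formal theory, for which we refer to Sone \cite{So}, resolves the mismatch with a nonlinear Prandtl layer of width $\sqrt\e$ and amplitude of order one, and a Knudsen layer of width $\e$ beneath it.

Without boundaries, the Euler limit for smooth flows goes back to Nishida \cite{Ni} and Caflisch \cite{Ca}; see \cite{GJJ} for the $L^2$--$L^\infty$ approach. In a half-space, Guo, Huang and Wang \cite{GHW} justified the expansion for specular reflection, and Jiang, Luo and Tang \cite{JLT1} did so for an accommodation coefficient of order $\sqrt\e$. In both cases the viscous layer has amplitude $O(\sqrt\e)$. For diffuse reflection, \cite{JLT2} treats Euler flows that attain the velocity and temperature of the wall, and \cite{DL1} treats the compressible Navier--Stokes approximation near equilibrium. In the incompressible regime there are results for analytic data \cite{JK,KN}. At the fluid level, Rousset \cite{Ro} proved the stability of one-dimensional characteristic layers of small amplitude. To our knowledge, the compressible Euler limit of \eqref{BE}--\eqref{BC} with a layer of order one has remained open, even for planar flows.

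In this paper we prove this limit for planar flows, with layers of arbitrary strength. The difficulty is the following. The $L^2$ estimate around a local Maxwellian $M$ contains the term $\iint(\D\ln M)f^2$. In the layer, $\D\ln M$ has size $\e^{-1/2}$, and the collisions do not damp the macroscopic part of $f$. Gronwall's inequality then only gives a factor $e^{Ct/\sqrt\e}$, which no finite expansion can compensate.

Across the layer, the pressure and the normal velocity are constant to leading order. So the layer is half of a viscous contact wave. Contact waves for kinetic equations without boundaries are studied in \cite{HXY,HWY,DHLX,CKK}. A related idea was used by Liu, Wang and Xu \cite{LWX} to obtain optimal decay rates toward weak contact waves of the Navier--Stokes equations. They integrate the system and split it into characteristic fields. The worst terms are then absent from the linearly degenerate field, and in the acoustic fields they are controlled by weights that are powers of the temperature of the wave.

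Like theirs, our argument uses an anti-derivative and the linear degeneracy, but it differs in two ways. First, we integrate only the mass, and we use its anti-derivative to correct the kinetic unknown. This moves the singular term entirely into the acoustic fields. Second, we weight the energy by the first power of the temperature. The remaining term is then cancelled exactly, so that neither smallness nor monotonicity of the layer is needed.

The corrected unknown is a good unknown in the sense of Alinhac \cite{Al}. A similar correction, built from the magnetic stream function, was used for MHD layers in \cite{LXY}. The temperature weight is familiar from the relative entropy of the Navier--Stokes equations in Lagrangian coordinates \cite{HLM}. We also use Guo's $L^2$--$L^\infty$ method \cite{Guo}, and Caflisch's splitting with polynomial weights as in \cite{AEP,GMM,DL2}. The splitting allows us to drop the condition $\max\theta<2\min\theta$ of \cite{GJJ}.

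We now introduce the layer. Let $(\rho^e,u^e,\theta^e)$ solve \eqref{Eu}. We always describe the plate $x=0$; the other one is reduced to it by $(x,v_1)\mapsto(1-x,-v_1)$. Put $p_0(t)=(\rho^e\theta^e)(t,0)$ and $z=x/\sqrt\e$. The Prandtl system for $(\varrho,V,U,\Theta)(t,z)$, with $U\in\R^2$, is
\begin{equation}\label{Pr}
\begin{cases}
\varrho_t+(\varrho V)_z=0,\qquad \varrho\Theta=p_0(t),\\
\varrho(U_t+VU_z)=(\mu U_z)_z,\\
\frac52\varrho(\Theta_t+V\Theta_z)=p_0'+(\kappa\Theta_z)_z+\mu|U_z|^2,\\
(V,U,\Theta)|_{z=0}=(0,U^w_0,\theta^w_0),\qquad (U,\Theta)|_{z=\infty}=(u^e_\parallel,\theta^e)(t,0).
\end{cases}
\end{equation}
Here $\mu=\mu_0\sqrt\Theta$ and $\kappa=\kappa_0\sqrt\Theta$ are the Chapman--Enskog coefficients, see \eqref{CE}. We call a smooth function \emph{rapidly decaying} if all its derivatives are $O(z^{-n})$ for every $n$, uniformly in $t$. Our hypothesis is:

\begin{itemize}
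\item[(A)] $(\rho^e,u^e,\theta^e)$ is a smooth solution of \eqref{Eu} on $[0,T]\times[0,1]$ with $\rho^e,\theta^e>0$. At each plate, \eqref{Pr} has a smooth solution on $[0,T]\times[0,\infty)$ with $\Theta>0$, and $(U,\Theta)-(u^e_\parallel,\theta^e)(t,0)$ is rapidly decaying.
\end{itemize}

In the mass coordinate $n=\int_0^z\varrho\,dz'$, the system \eqref{Pr} becomes
\begin{equation}\label{PrL}
U_t=(\mu\varrho U_n)_n,\qquad \tfrac52\Theta_t=\frac{p_0'}{p_0}\Theta+(\kappa\varrho\Theta_n)_n+\mu\varrho|U_n|^2 .
\end{equation}
This is a parabolic system with diagonal principal part. It is solvable locally in time for compatible initial profiles of any size, and such profiles exist for all wall data by Borel's lemma. Suppose that there is no slip, that is, $U^w_0=u_\parallel^e(t,0)$; the right-hand side does not depend on $t$, by \eqref{Eu}. Then we may take $U$ constant, and \eqref{PrL} is a scalar equation. The maximum principle bounds $\Theta/\theta^e(t,0)$ from above and below, and the classical theory \cite{LSU} gives a smooth solution on all of $[0,T]$, for any wall temperature.

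The paper is organized as follows. Section 2 defines the ansatz and states the main result. Section 3 constructs the profiles and estimates the errors. Section 4 proves the stability of the ansatz.

\medskip
\textbf{Notations.} We set $\eta=\sqrt\e$ and $\lv=(1+|v|^2)^{1/2}$. For a fixed $\ell\ge12$,
\[
|G|_\ell=\sup_v\lv^\ell|G(v)|,\qquad \tn{G}=\sup_{0\le t\le T,\ 0\le x\le1}|G(t,x,\cdot)|_\ell .
\]
The norm of $L^2((0,1)\times\R^3)$ is $\|\cdot\|$, and $\|f\|_\nu=\|\lv^{1/2}f\|$. With $\psi=(1,v_1,v_\parallel,|v|^2/2)$, we write
\[
W[G]=\int\psi G\,dv,\quad r[G]=\int G\,dv,\quad j[G]=\int v_1G\,dv,\quad \pi[G]=\int v_1^2G\,dv .
\]
Solutions of kinetic equations satisfy them in integral form along the characteristics. The constants $C,c_0>0$ do not depend on $\e$.

\section{Ansatz and the main result}

We use three expansions: $\sum\eta^kF_k(t,x,v)$ in the interior, $\sum\eta^kG_k(t,z,v)$ in the Prandtl layer, and a correction $\sum_{k\ge1}\eta^kK_k(t,y,v)$ in the Knudsen layer, where $z=x/\eta$ and $y=x/\eta^2$. The leading terms are
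\[
F_0=M^e:=M_{[\rho^e,u^e,\theta^e]},\qquad G_0=M^p:=M_{[\varrho,(0,U),\Theta]},\qquad K_0=0,
\]
and terms with negative index vanish. Each of the first two expansions has a Taylor series on the next finer scale, with coefficients
\[
\bar F_k(t,z)=\sum_{l=0}^k\frac{z^l}{l!}\p_x^lF_{k-l}(t,0),\qquad
\bar G_k(t,y)=\sum_{l=0}^k\frac{y^l}{l!}\p_z^lG_{k-l}(t,0).
\]
Collecting powers of $\eta$ in \eqref{BE}--\eqref{BC} gives
\begin{align}
&\sum_{i+l=k}Q(F_i,F_l)=\D F_{k-2},\label{O}\\
&\sum_{i+l=k}Q(G_i,G_l)=v_1\p_zG_{k-1}+\p_tG_{k-2},\label{I}\\
&v_1\p_yK_k-2Q(\bar G_0,K_k)=S_k:=\sum_{\substack{i+l=k\\ i,l\ge1}}Q(2\bar G_i+K_i,K_l)-\p_tK_{k-2},\label{K}\\
&G_k+K_k=\B(G_k+K_k)\qquad\text{at }y=z=0,\ v_1>0.\label{Bk}
\end{align}

We solve these equations in the following classes. Let $M$ be a Maxwellian that depends smoothly on some parameters. A function is \emph{$M$-regular} if it is smooth in these parameters and each derivative in them is $O(M^s)$ for every $s<1$, locally uniformly.

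A \emph{layer function} is an $M^p$-regular function $G(t,z,v)$ that has a \emph{polynomial part}. This is a polynomial in $z$ with $M^e(t,0)$-regular coefficients, such that each $(t,z)$-derivative of its difference from $G$ is $O(z^{-n}M^e(t,0)^s)$ as $z\to\infty$, for all $n$ and all $s<1$. We use the same words for functions that do not depend on $v$.

A \emph{Knudsen function} $K(t,y,v)$ is smooth in $t$, and for every $s<1$ each of its $t$-derivatives is $O(e^{-\gamma y}M^p(t,0)^s)$ with some $\gamma>0$.

\begin{Prop}\label{prof}
Assume (A). There are $M^e$-regular functions $F_k$, layer functions $G_k$ with polynomial parts $\bar F_k$, and Knudsen functions $K_k$ that solve \eqref{O}--\eqref{Bk} for all $k$. If $M^e$ and the layers $M^p$ all equal one constant Maxwellian near $t=0$, then the terms with $k\ge1$ can be taken to vanish near $t=0$.
\end{Prop}

Fix a smooth cut-off $0\le\chi\le1$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Put $\chi_1=\chi(x/\eta^{1/2})$ and $\chi_2=\chi(x/\eta^{3/2})$. For $0\le x\le\frac12$ we define the ansatz of order $N\ge1$ by
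\begin{equation}\label{ans}
\tilde F=(1-\chi_1)\sum_{k=0}^N\eta^kF_k+\chi_1\sum_{k=0}^N\eta^kG_k+\chi_2\sum_{k=1}^N\eta^kK_k ,
\end{equation}
and the Euler--Prandtl Maxwellian $M^\e=M_{[\rho,u,\theta]}$ by
\begin{equation}\label{comp}
(\rho,u,\theta)=(\rho^e,u^e,\theta^e)(t,x)+\chi_1\Big\{\big(\varrho,(0,U),\Theta\big)(t,x/\eta)-(\rho^e,u^e,\theta^e)(t,0)\Big\}.
\end{equation}
The definitions on $\frac12\le x\le1$ are the mirror images. For small $\e$, the functions $\rho$ and $\theta$ are bounded above and below by positive constants.

\begin{Thm}\label{mt}
Assume (A). Let $\ell\ge12$, let $m\ge5$ be an integer, and take $N=4m$. There are $\e_0,C>0$ with the following property. If $0<\e\le\e_0$ and the initial datum $F^{\rm in}\ge0$ satisfies
\begin{equation}\label{data}
\sup_x|F^{\rm in}-\tilde F(0)|_\ell\le\e^m,
\end{equation}
then \eqref{BE}--\eqref{BC} has a solution $F\ge0$ on $[0,T]$, and
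\begin{equation}\label{res}
\tn{F-\tilde F}\le C\e^{m-2},\qquad \tn{F-M^\e}\le C\sqrt\e .
\end{equation}
It is the only solution with this datum that satisfies $\tn{F-M^\e}\le\e^{1/4}$.
\end{Thm}

\begin{Cor}\label{cor}
Let $F^{\rm in}=M_{[1,0,1]}$ and $U^w_a=0$. Let $\theta^w_a$ be arbitrary smooth positive functions, equal to $1$ near $t=0$. Then \eqref{res} holds for every $T$ and all small $\e$, with the constant Euler flow $(1,0,1)$. The same is true for moving plates, with $U^w_a=0$ near $t=0$, as long as the solution of \eqref{PrL} stays smooth.
\end{Cor}

Indeed, (A) holds by the discussion of \eqref{PrL}, and $\tilde F(0)=M_{[1,0,1]}$ by the last statement of Proposition \ref{prof}.

\begin{Rem}
By \eqref{res}, $|F-M^e|_\ell$ is $O(\e^{1/(2q)})$ in $L^q(0,1)$ for $1\le q<\infty$, uniformly in $t$. It does not tend to zero at a plate whose temperature or velocity differs from that of the Euler flow.
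\end{Rem}

\begin{Rem}
The datum $F^{\rm in}=\max\{\tilde F(0),0\}$ always satisfies \eqref{data} for small $\e$. By Lemma \ref{err} below, $\tilde F<0$ is possible only where $(M^\e)^{1-s}\le C\eta$, and $s$ can be taken close to $1$.
\end{Rem}

\begin{Rem}
The theorem concerns planar flows and well-prepared data. In the presence of slip, we do not prove that \eqref{Pr} is solvable for the whole lifespan of the Euler flow.
\end{Rem}

\section{Construction of the profiles}

\subsection{Preliminaries}

Let $M=M_{[\rho,u,\theta]}$ be a Maxwellian and $c=v-u$. Set
\[
\LL G=2Q(M,G),\qquad Lf=-M^{-1/2}\LL(\sqrt Mf),\qquad \Gamma(g,f)=M^{-1/2}Q(\sqrt Mg,\sqrt Mf).
\]
A function $G$ is \emph{macroscopic} if $G/M$ is a linear combination of the components of $\psi$, and \emph{microscopic} if $W[G]=0$. We write $G^\perp$ for the microscopic part of $G$. In the $L^2$ setting, $\PP$ is the orthogonal projection onto $\ker L=\operatorname{span}\{\psi\sqrt M\}$.

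We use the following known facts, which hold uniformly for $M$ in a compact set of Maxwellians. For (a)--(c) see \cite{Gl,Guo,GPS,AEP,GMM}. For the Milne problem (d) see \cite{BCN,GP,HW}.

\begin{itemize}
\item[(a)] $L=\nu-\mathsf K$, where $\nu=2\pi\int|v-v_*|M_*\,dv_*$ is comparable to $\lv$. The operator $L$ is symmetric and $\int fLf\,dv\ge c_0\int\lv|f-\PP f|^2dv$. For each $\delta>0$ there are $C_\delta$ and $\Lambda_\delta$ such that
\begin{equation}\label{Kest}
\lv^\ell|\mathsf Kf(v)|\le\delta|f|_\ell+C_\delta\one_{|v|\le\Lambda_\delta}\int_{|v'|\le\Lambda_\delta}|f|\,dv'.
\end{equation}
\item[(b)] $|\nu^{-1}Q(F,G)|_\ell\le C|F|_\ell|G|_\ell$. The same bound holds for the gain and loss parts of $Q$, and for $\Gamma$. Moreover $\PP\Gamma=0$ and $\|\nu^{-1/2}\Gamma(g,f)\|_{L^2_v}\le C|g|_\ell\|\nu^{1/2}f\|_{L^2_v}$.
\item[(c)] If $W[S]=0$ and $|S|\le M^s$ with $\frac12<s<1$, then $\LL G=S$ has a unique microscopic solution $G=\LL^{-1}S$ with $|G|\le CM^s$.
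\item[(d)] Let $u_1=0$, $\frac12<s'<s<1$, and $0<\gamma'<\gamma$ with $\gamma$ small. If $W[S]=0$, $|S|\le e^{-\gamma y}M^s$ and $|H_0|\le M^s$, then the problem
\[
v_1\p_yH-\LL H=S\quad(y>0),\qquad H(0,v)=H_0(v)\quad(v_1>0),\qquad j[H]=0
\]
has a unique solution of size $O(M^{s'})$. There is a macroscopic $H_\infty$ such that
\[
|H_\infty|+e^{\gamma'y}|H-H_\infty|\le CM^{s'}.
\]
\end{itemize}

If $s'<s$, then $M^s\le C\hat M^{s'}$ for all Maxwellians $\hat M$ close to $M$. Also, the operators $\LL$ for $M$ and $\hat M$ differ by $2Q(M-\hat M,\cdot)$. We may therefore apply (c) and (d) to differences and difference quotients. This shows that $\LL^{-1}$ preserves $M$-regularity. It also shows that $\LL^{-1}$ maps layer functions to layer functions, and acts on their polynomial parts as the inverse built on $M^e(t,0)$. In the same way, (d) with smooth dependence on $t$ produces a Knudsen function $H-H_\infty$ and a smooth $H_\infty$. The operations $Q$, $\p_t$, $\p_z$ and multiplication by polynomials in $v$ also preserve layer functions.

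The linearly degenerate directions at $M$ are those in which $u_1$ and the pressure do not vary. For $Y=(Y_\parallel,Y_4)\in\R^2\times\R$, the derivative of $M$ in such a direction is
\[
D[Y]=\Big\{\frac{c_\parallel\cdot Y_\parallel}{\theta}+\Big(\frac{|c|^2}{2\theta}-\frac52\Big)\frac{Y_4}{\theta}\Big\}M .
\]
Gaussian integration gives
\begin{equation}\label{LD}
W[c_1D[Y]]=0,\qquad r[D[Y]]=-\frac{\rho Y_4}{\theta}.
\end{equation}
The first identity expresses the linear degeneracy. The transport coefficients are defined by
\begin{equation}\label{CE}
\int c_1c_\parallel\,\LL^{-1}(c_1D[Y])\,dv=-\mu Y_\parallel,\qquad
\int\tfrac12c_1|c|^2\LL^{-1}(c_1D[Y])\,dv=-\kappa Y_4 .
\end{equation}

We shall solve linear initial-boundary value problems whose initial data are at our disposal. We always extend the coefficients, sources and boundary data smoothly to an interval $[-t_1,T]$, in such a way that the sources and boundary data vanish near $-t_1$. We then solve with zero data at $-t_1$, so that all compatibility conditions hold. Data that vanish near $t=0$ are extended by zero. This will give the last statement of Proposition \ref{prof}.

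\subsection{Proof of Proposition \ref{prof}}

In the layer, $\LL$, $D$, $c$ and $\perp$ refer to $M^p$. Equation \eqref{I} of order $k+1$ can be solved for $G_{k+1}^\perp$ if and only if
\begin{equation}\label{C}
\p_tW[G_{k-1}]+\p_zW[v_1G_k]=0. \tag{C$_k$}
\end{equation}
Put $h=(5\Theta+|U|^2)/2$. Since the normal velocity of $M^p$ is zero, every $G$ satisfies
\begin{equation}\label{flux}
\int v_1v_\parallel G\,dv=Uj[G]+\int v_1v_\parallel G^\perp dv,\qquad
\int\tfrac12v_1|v|^2G\,dv=hj[G]+\int\tfrac12v_1|v|^2G^\perp dv .
\end{equation}
So the mass, tangential momentum and energy components of (C$_k$) involve $G_k$ only through $j[G_k]$ and $G_k^\perp$. We call them the \emph{degenerate components}.

We argue by induction on $k\ge1$, at both plates simultaneously. The hypothesis has two parts.
\begin{itemize}
\item For $i<k$, the functions $F_i,G_i,K_i$ are constructed, and $W[\D F_i]=0$ and (C$_i$) hold. Thus \eqref{O} and \eqref{I} determine $F_k^\perp$ and $G_k^\perp$.
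\item A scalar layer function $j_k$ is given, such that the degenerate components of (C$_k$) hold when $j[G_k]=j_k$, and
\begin{equation}\label{jw}
j_k(t,0)=-\p_t\int_0^\infty r[K_{k-2}]\,dy .
\end{equation}
\end{itemize}
For $k=1$, we have $W[\D F_0]=0$ by \eqref{Eu}, and (C$_0$) holds because $p_0$ does not depend on $z$. Moreover,
\[
G_1^\perp=\LL^{-1}(v_1D[U_z,\Theta_z]).
\]
By \eqref{CE} and \eqref{flux}, the degenerate components of (C$_1$) with $j_1=\varrho V$ are exactly the equations \eqref{Pr}.

\medskip
{\bf Step 1. The interior term.} The condition $W[\D F_k]=0$ is the linearized Euler system for the macroscopic part of $F_k$, with a known smooth source. We prescribe $j[F_k](t,0)$ to be the value at $z=0$ of the polynomial part of $j_k$, and likewise at $x=1$.

The perturbations of $(p,u_1)$ solve a symmetric hyperbolic system that is noncharacteristic at the plates, with one maximally dissipative condition at each. The other three unknowns are transported by $u_1^e$, which vanishes at the plates. The two groups are coupled by terms of order zero. Hence there is a smooth solution $F_k$.

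For the moment, let $F_{k+1}$ be any $M^e$-regular solution of \eqref{O}. By Taylor expansion, the $\bar F_i$ satisfy \eqref{I} and (C$_i$) for $i\le k+1$. It follows that the polynomial part of $G_k^\perp$ is the microscopic part of $\bar F_k$ with respect to $M^e(t,0)$. The polynomial part of $j_k$ is $j[\bar F_k]$, since both have the same $z$-derivative and the same value at $z=0$.

\medskip
{\bf Step 2. The pressure.} Define
\[
\pi_k=\pi[\bar F_k]+\int_z^\infty\p_tj[G_{k-1}-\bar F_{k-1}]\,dz' .
\]
The normal momentum component of (C$_k$) holds if $\pi[G_k]=\pi_k$. The moments $r$, $j$, $\pi$ and $\int v_\parallel\,\cdot\,dv$ are coordinates on the macroscopic functions. Let $G^*$ be the function with microscopic part $G_k^\perp$, with $j[G^*]=j_k$ and $\pi[G^*]=\pi_k$, and with the same mass and tangential momentum as $\bar F_k$. It is a layer function with polynomial part $\bar F_k$. We seek
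\[
G_k=G^*+D[Y],\qquad Y(t,z)\text{ rapidly decaying}.
\]
By \eqref{LD}, (C$_k$) holds for every such $Y$.

\medskip
{\bf Step 3. The Knudsen term.} The source $S_k$ in \eqref{K} is a known Knudsen function. The matrix $\int v_1^2\,\psi\otimes\psi\,\bar G_0\,dv$ is positive definite. So there is a Knudsen function $K^*=v_1\bar G_0\,\psi\cdot\alpha(t,y)$ with
\[
W[v_1K^*]=-\int_y^\infty W[S_k]\,dy' .
\]
We apply (d), with $M=\bar G_0=M^p(t,0)$, to the problem
\[
v_1\p_yH-\LL H=S_k-v_1\p_yK^*+\LL K^*,\qquad H=-(G^*+K^*)\quad\text{at }y=z=0,\ v_1>0 .
\]
Its source is microscopic. Since $j[H_\infty]=0$, we can write $H_\infty=\beta(t)\bar G_0+D[Y_0(t)]$. Set
\[
K_k=K^*+H-H_\infty,\qquad Y(t,0)=Y_0(t).
\]
Then \eqref{K} holds. At the plate, $G_k+K_k=-\beta\bar G_0$ for $v_1>0$, and this is a multiple of $M^w_0$. By \eqref{jw}, the mass flux of $G_k+K_k$ there is
\[
j_k(t,0)-\int_0^\infty r[S_k]\,dy=0 .
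\]
These two facts give \eqref{Bk}.

\medskip
{\bf Step 4. The Prandtl term.} The mass component of (C$_{k+1}$) and \eqref{jw} force
\[
j_{k+1}=-\p_t\int_0^\infty r[K_{k-1}]\,dy-\p_t\int_0^zr[G_k]\,dz' .
\]
By \eqref{flux}, the other degenerate components become
\begin{equation}\label{deg}
\p_t\int\varphi G_k\,dv-\bar\varphi\,\p_tr[G_k]+\bar\varphi_zj_{k+1}+\p_z\int v_1\varphi G_{k+1}^\perp dv=0
\end{equation}
for $(\varphi,\bar\varphi)=(v_\parallel,U)$ and $(|v|^2/2,h)$. For $Y=0$, the left-hand side is a layer function. Its polynomial part vanishes, because the $\bar F_i$ satisfy (C$_{k+1}$). So it is rapidly decaying.

We next compute the dependence on $Y$. For $k\ge2$, the part of $G_{k+1}^\perp$ that depends on $Y$ is
\[
\LL^{-1}\big(v_1\p_zD[Y]-2Q(G_1,D[Y])\big).
\]
For $k=1$, one replaces $G_1$ by $G^*$, and there is the extra term $-\LL^{-1}Q(D[Y],D[Y])$. This term is even in $v_1$ and does not contribute to \eqref{deg}. For the same reason, only the odd part of $G_1$ (or $G^*$) matters. This odd part is $Vv_1M^p/\Theta+G_1^\perp$, where $G_1^\perp$ is rapidly decaying.

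For collision invariants $a,b$ one has $2Q(aM,bM)=-\LL(abM)$, as is seen by differentiating $Q(M,M)=0$ twice in the parameters. By \eqref{LD}, the term $Vv_1M^p/\Theta$ therefore contributes $Vv_1D[Y]/\Theta$. Together with \eqref{CE}, this shows that the $Y$-dependent parts of $\int v_1c_\parallel G_{k+1}^\perp dv$ and $\int\frac12v_1|c|^2G^\perp_{k+1}dv$ are
\[
\varrho VY_\parallel-\mu\p_zY_\parallel\qquad\text{and}\qquad\tfrac52\varrho VY_4-\kappa\p_zY_4,
\]
up to rapidly decaying multiples of $Y$.

Put $\phi=\int_0^zr[D[Y]]\,dz'=-\int_0^z\varrho Y_4/\Theta\,dz'$. Subtract $U$ times the momentum equations from the energy equation. Then \eqref{deg} takes the form
\begin{equation}\label{linP}
Y_t+VY_z-AY_{zz}-\frac{\phi_t}{\varrho}(U_z,\Theta_z)+B_1Y_z+B_0Y=S,\qquad
A=\varrho^{-1}\operatorname{diag}(\mu,\mu,\tfrac25\kappa).
\end{equation}
Here $B_0$ is bounded with all its derivatives, while $B_1$ and $S$ are rapidly decaying.

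To remove $\phi_t$, let
\[
Z=Y-\frac{\phi}{\varrho}(U_z,\Theta_z).
\]
Then $(\Theta\phi)_z=-\varrho Z_4$, so this change of unknown is invertible. With new coefficients of the same kind, and a rapidly decaying $B_2$, we obtain
\[
Z_t+VZ_z-AZ_{zz}+B_1Z_z+B_0Z+B_2\int_0^z\varrho Z_4\,dz'=S,\qquad Z(t,0)=Y_0(t).
\]
The drift $V$ is scalar and has bounded $z$-derivative. The nonlocal term is bounded on every $L^2$ space with a polynomial weight. After lifting the boundary data, multiplication by $(1+z)^{2n}Z$ thus gives the usual parabolic energy estimate for every $n$. Time derivatives are estimated inductively in the same way, and $z$-derivatives are read from the equation. This yields a rapidly decaying solution $Z$, and hence $Y$.

The induction hypothesis now holds for $k+1$, and the proposition is proved. \qed

\subsection{Errors of the ansatz}

From now on, $M=M^\e$, and $(\rho,u,\theta)$ is given by \eqref{comp}. Let $\mathcal E=\e\D\tilde F-Q(\tilde F,\tilde F)$.

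\begin{Lem}\label{err}
The ansatz satisfies \eqref{BC}. For each $s<1$ and all sufficiently small $\e$,
\[
|\tilde F-M|\le C_s\eta M^s,\qquad \tn{\mathcal E}\le C\e^{(N+1)/4}.
\]
\end{Lem}

\begin{proof}
The boundary condition follows from \eqref{Bk}. Denote the three sums in \eqref{ans} by $F^N$, $G^N$ and $K^N$. Taylor's formula gives
\begin{equation}\label{match}
G^N-F^N=\sum_{k=0}^N\eta^k(G_k-\bar F_k)+O\big((x+\eta)^{N+1}\big).
\end{equation}

We first estimate $\mathcal E$, in the norm $|\cdot|_\ell$. By \eqref{O}, the residual of $F^N$ is $O(\eta^{N+1})$. Since $G_k=O((1+z)^k)$, \eqref{I} shows that the residual of $G^N$ is $O((x+\eta)^{N+1})$. This is $O(\eta^{(N+1)/2})$ on the support of $\chi_1$. Where $\chi_1$ is not constant, we have $z\ge\eta^{-1/2}$. There, by \eqref{match} and its derivatives, $G^N-F^N$ and $\e\D(G^N-F^N)$ are $O(\eta^{(N+1)/2})$. Finally, expanding $G^N(t,\eta y)$ in $\eta$ and using \eqref{K} gives
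\[
\e\D K^N-2Q(G^N,K^N)-Q(K^N,K^N)=O(\eta^{N+1}).
\]
The errors caused by $\chi_2$ are exponentially small. This proves the bound on $\mathcal E$.

We turn to $\tilde F-M$. On the support of $\chi_2$, the parameters of $M$ and $\bar G_0$ differ by $O(\eta^{1/2})$, so $\chi_2K^N=O(\eta M^s)$. Where $\chi_1=0$, we have $M=F_0$ and the bound is clear. Fix $z_0$ large, depending on $s$. For $z\le z_0$, the parameters of $M$ and $G_0$ differ by $O(\eta)$, so $G^N-M=O(\eta M^s)$.

In the remaining region, the Maxwellians $M$, $M^p$, $M^e(t,x)$ and $M^e(t,0)$ are all close to one another. By \eqref{match},
\[
\tilde F=F_0+\chi_1(G_0-\bar F_0)+O(\eta M^s).
\]
Where $\chi_1=1$, the expression $F_0+G_0-\bar F_0-M$ is a mixed second difference in the parameters. It is therefore $O(x(1+z)^{-1}M^s)=O(\eta M^s)$. Where $\chi_1\ne1$, both $G_0-\bar F_0$ and $M-F_0$ are $O(\eta M^s)$.
\end{proof}

\section{Stability of the ansatz}

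\subsection{Reformulated system}

Write $\LL=-\nu+\mathcal K$, and let $Q^+$ be the gain part of $Q$. The next lemma is a form of an estimate in \cite{AEP,GMM}.

\begin{Lem}\label{large}
There is $\Lambda_0$, independent of $\e$, such that for $|v|>\Lambda_0$,
\[
\lv^\ell\max\big\{|\mathcal Kq|,\ 2Q^+(M,|q|)\big\}\le\tfrac12\nu\,|q|_\ell .
\]
\end{Lem}

\begin{proof}
Carleman's representation gives
\[
2Q^+(M,q)(v)=\frac{4\rho}{\sqrt{2\pi\theta}}\int_{S^2}e^{-(c\cdot\omega)^2/(2\theta)}\int_0^\infty q(v+\tau\omega)\,\tau\,d\tau\,d\omega .
\]
Let $|q|_\ell=1$ and $|v|\to\infty$. The directions with $|v\cdot\omega|>|v|^{1/2}$ contribute an exponentially small amount. For the other directions, $|v+\tau\omega|^2\ge(1-|v|^{-1/2})(|v|^2+\tau^2)$, so the inner integral is at most $(1+o(1))|v|^{2-\ell}/(\ell-2)$. The integral of the exponential over $S^2$ is $(1+o(1))2\pi\sqrt{2\pi\theta}/|v|$, and $\nu=(1+o(1))2\pi\rho|v|$. Hence
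\[
\lv^\ell\,2Q^+(M,|q|)\le\Big(\frac4{\ell-2}+o(1)\Big)\nu .
\]
The remaining part of $\mathcal Kq$ has Gaussian decay. Since $\ell\ge12$, the lemma follows.
\end{proof}

By Lemma \ref{err}, $\tilde F=M+\eta\sqrt Mg$ with $\tn g\le C$. Put $\Lambda=\e^{-1/8}$ and
\[
\mathcal Tf=\D f+\frac1\e Lf+\frac12\one_{|v|\le\Lambda}(\D\ln M)f .
\]
We seek the solution in the form
\[
F=\tilde F+R,\qquad R=q+\sqrt Mf .
\]
The part $q$ has zero incoming values, has initial value $F^{\rm in}-\tilde F(0)$, and solves
\begin{equation}\label{qeq}
\e\D q+\nu q=\one_{|v|>\Lambda_0}\mathcal Kq+2Q(\tilde F-M,q)+Q(R,R)-\mathcal E-\e\one_{|v|>\Lambda}(\D\sqrt M)f .
\end{equation}
The part $f$ solves
\begin{equation}\label{feq}
\begin{cases}
\mathcal Tf=2\eta^{-1}\Gamma(g,f)+S,\qquad f|_{t=0}=0,\\
\sqrt Mf=\B(\sqrt Mf)+J_a(t)M^w_a\qquad\text{at }x=a,\ n_av_1<0,
\end{cases}
\end{equation}
with
\begin{equation}\label{SJ}
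S=\frac1\e M^{-1/2}\one_{|v|\le\Lambda_0}\mathcal Kq,\qquad J_a=\int_{n_av_1>0}|v_1|\,q(t,a,v)\,dv .
\end{equation}
Adding $\e^{-1}$ times \eqref{qeq} to $\sqrt M$ times \eqref{feq} shows that $F$ then solves \eqref{BE}--\eqref{BC}. The main estimate is the following.

\begin{Prop}\label{lin}
For small $\e$, and any $S$ and $J=(J_0,J_1)$ with finite norms, problem \eqref{feq} has a unique solution with $\tn f<\infty$. It satisfies
\[
\tn f\le C\e^{-1}\big(\tn S+\|J\|_{L^\infty}\big).
\]
\end{Prop}

In the proof we write
\[
\sigma=\tn S+\|J\|_{L^\infty}+\e^2\tn f .
\]

\subsection{The anti-derivative and the corrected unknown}

Let $f$ solve \eqref{feq} with $\tn f<\infty$. We work on $0\le x\le\frac12$, and the other half of the slab is treated by reflection. Define the slope of the layer and the function $b$ by
\[
(U^\sharp,\theta^\sharp)=\eta^{-1}\chi_1\,(U_z,\Theta_z)(t,x/\eta),\qquad bM=D[U^\sharp,\theta^\sharp].
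\]
For every $n$, we have
\begin{equation}\label{bsize}
|\p_t^i\p_x^l(U^\sharp,\theta^\sharp)|\le C_n\eta^{-1-l}(1+z)^{-n}\qquad(i+l\le1).
\end{equation}
By \eqref{comp}, the quantities $\p_t(\rho,u,\theta)$ and $\p_xu_1$ are bounded, and $u_1=O(x)$. Where $\chi_1=1$, the pair $(\rho,\theta)$ differs from $(\varrho,\Theta)$ by $O(x)$. Since $\varrho\Theta$ does not depend on $z$, it follows that $\rho_x/\rho+\theta_x/\theta$ is bounded. Consequently,
\begin{equation}\label{DM}
\D\ln M=c_1b+O(\lv^3),\qquad \D\theta=c_1\theta^\sharp+O(\lv),\qquad \rho_t+u_1\rho_x=O(1).
\end{equation}

We introduce the perturbations of the density and of the normal velocity, and the anti-derivative of the former:
\[
r=\int\sqrt Mf\,dv,\qquad w=\frac1\rho\int c_1\sqrt Mf\,dv,\qquad \Phi=\int_0^xr\,dx' .
\]
The corrected unknown is
\begin{equation}\label{good}
\hat f=f-\xi b\sqrt M,\qquad \xi=\Phi/\rho .
\end{equation}
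It coincides with $f$ at the plates and in the middle of the slab. It has the same $w$ as $f$, and the same microscopic part $f^\perp=f-\PP f$.

\begin{Lem}\label{corr}
We have $C^{-1}\|f\|\le\|\hat f\|\le C\|f\|$ and $\tn{\hat f}\le C\tn f$. Moreover,
\begin{equation}\label{hateq}
\mathcal T\hat f-wb\sqrt M=2\eta^{-1}\Gamma(g,f)+\eta^{-1}\mathcal R_1+\mathcal R_2+\mathcal R_3,
\end{equation}
where
\[
\PP\mathcal R_1=0,\qquad \|\mathcal R_1\|+\|\mathcal R_2\|\le C\|f\|,\qquad \iint\lv^{-\ell}|\mathcal R_3|\,dv\,dx\le C\sigma .
\]
\end{Lem}

\begin{proof}
Let $\mathcal H=x^{-1}\int_0^x|r|\,dx'$. By Hardy's inequality, $\|\mathcal H\|_{L^2_x}\le C\|f\|$. We have
\begin{equation}\label{xi}
|\xi|\le C\eta z\mathcal H,\qquad |\xi_x|\le C(|r|+z\mathcal H).
\end{equation}
Together with \eqref{bsize}, this gives the two upper bounds for $\hat f$. By \eqref{LD},
\[
\hat r:=\int\sqrt M\hat f\,dv=\Phi_x+\frac{\theta^\sharp}{\theta}\Phi .
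\]
Since $\int|\theta^\sharp|\,dx\le C$, we get $|\Phi|\le C\int_0^x|\hat r|\,dx'$. Hardy's inequality now gives $\|f\|\le C\|\hat f\|$.

Multiply \eqref{feq} by $\sqrt M$ and integrate in $v$. The collision terms drop out, and the velocities $|v|>\Lambda$ contribute an exponentially small multiple of $\tn f$. Thus $r_t+(u_1r+\rho w)_x=O(\sigma)$. The flux at $x=0$ equals $J_0$. Integrating in $x$ and using \eqref{DM}, we obtain
\begin{equation}\label{xit}
\xi_t+u_1\xi_x=-w+O(|\xi|)+O(\sigma).
\end{equation}

Since $L(b\sqrt M)=0$, we have $\mathcal T(\xi b\sqrt M)=M^{-1/2}\D(\xi bM)$, up to an exponentially small term supported in $|v|>\Lambda$. We put that term and $S$ into $\mathcal R_3$, and expand
\[
\D(\xi bM)=(\xi_t+u_1\xi_x)\,bM+\xi_x\,c_1bM+\xi\,c_1\p_x(bM)+\xi\,(\p_t+u_1\p_x)(bM).
\]
We treat the four terms with \eqref{bsize} and \eqref{xi}. In each of them, the factor $M$ absorbs $M^{-1/2}$ and all powers of $v$.

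By \eqref{xit}, the first term is $-wbM+O(\mathcal H)+O(\sigma)bM$. The last two pieces go into $\mathcal R_2$ and $\mathcal R_3$, since $\iint|b|\sqrt M\,dv\,dx\le C$.

The second term is microscopic by \eqref{LD}, and has size $\eta^{-1}(|r|+\mathcal H)$. It goes into $\eta^{-1}\mathcal R_1$.

The third term has size $\eta^{-1}\mathcal H$. Differentiating \eqref{LD} gives $W[c_1\p_x(bM)]=\p_xu_1\,W[bM]$, so its macroscopic part is only $O(\mathcal H)$. We split it between $\eta^{-1}\mathcal R_1$ and $\mathcal R_2$.

The fourth term is $O(\mathcal H)$, because $u_1=O(\eta z)$. It goes into $\mathcal R_2$.
\end{proof}

The following identity is the cancellation on which the whole argument rests.

\begin{Lem}\label{cancel}
At every point $(t,x)$,
\begin{equation}\label{can}
\frac\theta2\int c_1b\,(\PP\hat f)^2dv-\theta w\int b\sqrt M\,\PP\hat f\,dv=\frac{\theta^\sharp}2\int c_1(\PP\hat f)^2dv .
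\end{equation}
\end{Lem}

\begin{proof}
Write $\PP\hat f=(wc_1/\theta+\Pi)\sqrt M$, where $\Pi=a_0+a\cdot c_\parallel+a_4|c|^2$. Both $\Pi$ and $b$ are even in $c_1$. By parity, \eqref{can} reads
\[
w\int c_1^2b\,\Pi M\,dv-\theta w\int b\,\Pi M\,dv=\frac{\theta^\sharp}{\theta}\,w\int c_1^2\,\Pi M\,dv .
\]
Integration by parts in $c_1$ gives $\int c_1^2\varphi M\,dv=\theta\int(\varphi+c_1\p_{c_1}\varphi)M\,dv$. Take $\varphi=b\,\Pi$, and use
\[
c_1\p_{c_1}b=c_1^2\theta^\sharp/\theta^2,\qquad c_1\p_{c_1}\Pi=2a_4c_1^2,\qquad \int c_1^2bM\,dv=0 .
\]
This gives the identity.
\end{proof}

The left-hand side of \eqref{can} is the singular part of the energy estimate for \eqref{hateq}. The right-hand side is $\theta^\sharp/\theta$ times the product of the perturbations of normal velocity and pressure, so it involves only the acoustic fields. The weight $\theta$ will produce exactly the opposite term.

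\subsection{Energy estimates}

\begin{proof}[Proof of Proposition \ref{lin}]
{\bf Step 1. The $L^2$ estimate.} Multiply \eqref{hateq} by $\theta\hat f$ and integrate. Green's formula applies, since $\hat f$ and $\D\hat f$ are bounded and decay in $v$. We get
\begin{equation}\label{en}
\frac12\frac d{dt}\iint\theta\hat f^2+\frac1\e\iint\theta f^\perp Lf^\perp+I_1+I_2=I_3,
\end{equation}
where
\begin{align*}
I_1&=\sum_{a=0,1}\frac{\theta^w_a}2\int n_av_1f^2(t,a,v)\,dv,\\
I_2&=\iint\Big\{\frac\theta2\one_{|v|\le\Lambda}\D\ln M-\frac12\D\theta\Big\}\hat f^2-\iint\theta wb\sqrt M\hat f,\\
I_3&=\iint\theta\hat f\,\big(2\eta^{-1}\Gamma(g,f)+\eta^{-1}\mathcal R_1+\mathcal R_2+\mathcal R_3\big).
\end{align*}

At the plate $x=a$ we have $M=\lambda M^w_a$ with $\lambda(t)>0$, and the incoming flux of $M^w_a$ is $1$. Let $X_a=\int_{n_av_1>0}|v_1|\sqrt Mf\,dv$. The boundary condition and the Cauchy--Schwarz inequality give
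\[
\int_{n_av_1<0}|v_1|f^2dv=\frac{(X_a+J_a)^2}{\lambda},\qquad \int_{n_av_1>0}|v_1|f^2dv\ge\frac{X_a^2}{\lambda}.
\]
Hence $I_1\ge-C\sigma(\tn f+\sigma)$.

In $I_2$ we insert $\hat f=\PP\hat f+f^\perp$. The braces are $O(\eta^{-1}(\lv^3\one_{|v|\le\Lambda}+\lv))$. The terms with two factors $f^\perp$ are therefore bounded by $C\eta^{-1}\Lambda^2\|f^\perp\|_\nu^2=C\e^{-3/4}\|f^\perp\|_\nu^2$. Those with one factor $f^\perp$ are bounded by $C\eta^{-1}\|\hat f\|\|f^\perp\|_\nu$.

In the purely macroscopic terms we use \eqref{DM}, and remove $\one_{|v|\le\Lambda}$ at an exponentially small cost. Their singular part is the difference of the two sides of \eqref{can}, and it vanishes. Thus
\[
|I_2|\le C\|\hat f\|^2+C\eta^{-1}\|\hat f\|\|f^\perp\|_\nu+C\e^{-3/4}\|f^\perp\|_\nu^2 .
\]

Since $\PP\Gamma=\PP\mathcal R_1=0$, fact (b) and Lemma \ref{corr} give
\[
|I_3|\le C\eta^{-1}\big(\|\hat f\|+\|f^\perp\|_\nu\big)\|f^\perp\|_\nu+C\|\hat f\|^2+C\sigma\tn f .
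\]
The second term of \eqref{en} is at least $c_0\eta^{-2}\|f^\perp\|_\nu^2$. By Young's inequality, for small $\e$,
\[
\frac d{dt}\iint\theta\hat f^2\le C\|\hat f\|^2+C\sigma(\tn f+\sigma).
\]
Gronwall's inequality and Lemma \ref{corr} yield
\begin{equation}\label{L2}
\sup_{0\le t\le T}\|f(t)\|^2\le C\sigma(\tn f+\sigma).
\end{equation}

\medskip
{\bf Step 2. The $L^\infty$ estimate.} Let $\mathcal SG$ denote the solution $\varphi$ of $\e\D\varphi+\nu\varphi=G$ with zero initial and incoming values. Integration along the characteristics gives
\begin{equation}\label{Sest}
\tn{\mathcal SG}\le\tn{G/\nu}.
\end{equation}
A characteristic that crosses the whole slab takes the time $1/|v_1|$. Since $\nu\ge c_0|v_1|$, it is damped by the factor $e^{-c_0/\e}$.

We write \eqref{feq} as
\begin{equation}\label{mild}
f=\mathcal S(\mathsf Kf+G)+f_b,\qquad G=\e S+2\eta\Gamma(g,f)-\frac\e2\one_{|v|\le\Lambda}(\D\ln M)f,
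\end{equation}
where $f_b$ is the incoming value, transported and damped. Put $\sigma'=\sigma+\e^{1/4}\tn f$. Then
\[
\tn{G/\nu}\le C\sigma',\qquad \tn{f_b}\le C\Big(\sup_{t,a}|X_a|+\sigma\Big).
\]
Let $\mathcal A=\sup_{t,x}\int|\mathcal S\mathsf Kf|\,dv$. For outgoing velocities at a plate, $f_b$ has crossed the slab. Hence \eqref{mild} gives $\sup|X_a|\le C(\mathcal A+\sigma')$, and then
\[
\tn{f_b}+\sup_{t,x}\int|f|\,dv\le C(\mathcal A+\sigma').
\]
Using \eqref{Kest} with a small fixed $\delta$ in \eqref{mild}, we deduce
\[
\tn f\le C(\mathcal A+\sigma').
\]

To bound $\mathcal A$, we use \eqref{Kest} again, now with any $\delta>0$. Extending $f$ by zero outside the slab, we have
\[
\int|\mathcal S\mathsf Kf|\,dv\le C\delta\tn f+\frac{C_\delta}{\e}\int_0^te^{-c_0\tau/\e}\iint_{|v|,|v'|\le\Lambda_\delta}|f(t-\tau,x-v_1\tau,v')|\,dv'dv\,d\tau .
\]
By the Cauchy--Schwarz inequality and the change of variable $v_1\mapsto x-v_1\tau$, the inner double integral is at most $C_\delta\tau^{-1/2}\|f(t-\tau)\|$. Therefore
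\[
\mathcal A\le C\delta\tn f+C_\delta\e^{-1/2}\sup_t\|f\|.
\]
Taking first $\delta$ and then $\e$ small, we arrive at
\begin{equation}\label{Linf}
\tn f\le C\Big(\e^{-1/2}\sup_t\|f\|+\sigma\Big).
\end{equation}

\medskip
{\bf Step 3. Conclusion.} By \eqref{L2} and \eqref{Linf}, $\tn f^2\le C\e^{-1}\sigma(\tn f+\sigma)$. Hence $\tn f\le C\e^{-1}\sigma$. The term $\e^2\tn f$ in $\sigma$ is absorbed by the left-hand side, and the stated estimate follows. It implies uniqueness.

For existence, fix $\e$ and consider a time interval of length $\Delta\ll\e$. For a given volume source, the boundary relation in \eqref{mild} is solved by a Neumann series, thanks to the factor $e^{-c_0/\e}$. The resulting map $f\mapsto\mathcal S(\mathsf Kf+G)+f_b$, with the initial value added, has Lipschitz constant at most $C(\Delta/\e+\e^{1/4})$. So it is a contraction, and finitely many steps cover $[0,T]$.
\end{proof}

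\noindent{\bf The proof of Theorem \ref{mt}.} Given $q$, let $f=f[q]$ solve \eqref{feq}--\eqref{SJ}. This map is linear, and Proposition \ref{lin} gives
\begin{equation}\label{Rq}
\tn f+\tn R\le C\e^{-2}\tn q .
\end{equation}
Insert $q$ and $f[q]$ in the right-hand side of \eqref{qeq}. Let $\Psi(q)$ be the solution of the resulting transport equation, with the prescribed initial and incoming values. The last term of \eqref{qeq} is exponentially small compared with $\tn f$. By \eqref{data}, \eqref{Sest}, \eqref{Rq} and Lemmas \ref{err} and \ref{large},
\[
\tn{\Psi(q)}\le\e^m+\Big(\frac12+C\eta\Big)\tn q+C\e^{-4}\tn q^2+C\e^{m+1/4}.
\]
In the same way,
\[
\tn{\Psi(q)-\Psi(\bar q)}\le\Big(\frac12+C\eta+C\e^{-4}\big(\tn q+\tn{\bar q}\big)\Big)\tn{q-\bar q}.
\]
Since $m\ge5$, the map $\Psi$ is a contraction of the ball $\tn q\le4\e^m$ for small $\e$. Its fixed point gives a solution $F=\tilde F+R$ with $\tn R\le C\e^{m-2}$. Together with Lemma \ref{err}, this proves \eqref{res}.

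It remains to prove positivity and uniqueness. Let $Z$ be either $\max\{-F,0\}$ or $|F-\bar F|$, where $\bar F$ is a second solution as in the statement. In the first case we use $Q^+(F,F)\ge-2Q^+(\max\{F,0\},Z)$. Both $F$ and $\bar F$ are within $\e^{1/4}$ of $M$. So in either case, Lemma \ref{large} and fact (b) give, along the characteristics,
\[
\e\D Z+\nu Z\le\Big(\frac34\nu+C\Big)\lv^{-\ell}|Z|_\ell ,
\]
and $Z\le\B Z$ for incoming velocities.

Suppose that $Z=0$ at time $t_0$, and let $Z_*$ be the supremum of $|Z|_\ell$ over $[t_0,t_0+\Delta]\times[0,1]$. The volume term contributes to $Z$ at most
\[
\min\Big\{\frac34+\frac{C\Delta}\e,\ \frac{C\lv\Delta}\e\Big\}\lv^{-\ell}Z_* .
\]
By the second bound, the outgoing fluxes of $Z$ are at most $C(\Delta/\e+e^{-c_0/\e})Z_*$. By the first bound, we then get $Z_*\le\frac78Z_*$ when $\Delta/\e$ and $\e$ are small. Hence $Z_*=0$. Starting from $t_0=0$ and repeating the argument gives $Z\equiv0$ on $[0,T]$. This completes the proof. \qed

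\begin{thebibliography}{99}
\bibitem{Al} S. Alinhac, Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels, Comm. Partial Differential Equations 14 (1989).
\bibitem{AEP} L. Arkeryd, R. Esposito, M. Pulvirenti, The Boltzmann equation for weakly inhomogeneous data, Comm. Math. Phys. 111 (1987).
\bibitem{BCN} C. Bardos, R. Caflisch, B. Nicolaenko, The Milne and Kramers problems for the Boltzmann equation of a hard sphere gas, Comm. Pure Appl. Math. 39 (1986).
\bibitem{Ca} R. Caflisch, The fluid dynamic limit of the nonlinear Boltzmann equation, Comm. Pure Appl. Math. 33 (1980).
\bibitem{CKK} M. Choe, M.-J. Kang, C. Kim, Hydrodynamic limit of the Boltzmann equation toward generic Riemann solutions with shocks, arXiv:2605.24392.
\bibitem{DHLX} R. Duan, F. Huang, R. Li, L. Xu, Nonlinear stability and optimal decay rate of the planar entropy wave for Landau equation, arXiv:2606.14158.
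\bibitem{DL1} R. Duan, S. Liu, Compressible Navier--Stokes approximation for the Boltzmann equation in bounded domains, Trans. Amer. Math. Soc. 374 (2021).
\bibitem{DL2} R. Duan, S. Liu, The Boltzmann equation for uniform shear flow, Arch. Ration. Mech. Anal. 242 (2021).
\bibitem{Gl} R. Glassey, The Cauchy Problem in Kinetic Theory, SIAM, 1996.
\bibitem{GPS} F. Golse, B. Perthame, C. Sulem, On a boundary layer problem for the nonlinear Boltzmann equation, Arch. Ration. Mech. Anal. 103 (1988).
\bibitem{GP} F. Golse, F. Poupaud, Stationary solutions of the linearized Boltzmann equation in a half-space, Math. Methods Appl. Sci. 11 (1989).
\bibitem{GMM} M. Gualdani, S. Mischler, C. Mouhot, Factorization of non-symmetric operators and exponential $H$-theorem, M\'em. Soc. Math. Fr. 153 (2017).
\bibitem{Guo} Y. Guo, Decay and continuity of the Boltzmann equation in bounded domains, Arch. Ration. Mech. Anal. 197 (2010).
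\bibitem{GHW} Y. Guo, F. Huang, Y. Wang, Hilbert expansion of the Boltzmann equation with specular boundary condition in half-space, Arch. Ration. Mech. Anal. 241 (2021).
\bibitem{GJJ} Y. Guo, J. Jang, N. Jiang, Acoustic limit for the Boltzmann equation in optimal scaling, Comm. Pure Appl. Math. 63 (2010).
\bibitem{HLM} F. Huang, J. Li, A. Matsumura, Asymptotic stability of combination of viscous contact wave with rarefaction waves for one-dimensional compressible Navier--Stokes system, Arch. Ration. Mech. Anal. 197 (2010).
\bibitem{HW} F. Huang, Y. Wang, Boundary layer solution of the Boltzmann equation for diffusive reflection boundary conditions in half-space, SIAM J. Math. Anal. 54 (2022).
\bibitem{HWY} F. Huang, Y. Wang, T. Yang, Hydrodynamic limit of the Boltzmann equation with contact discontinuities, Comm. Math. Phys. 295 (2010).
\bibitem{HXY} F. Huang, Z. Xin, T. Yang, Contact discontinuity with general perturbations for gas motions, Adv. Math. 219 (2008).
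\bibitem{JK} J. Jang, C. Kim, Incompressible Euler limit from Boltzmann equation with diffuse boundary condition for analytic data, Ann. PDE 7 (2021).
\bibitem{JLT1} N. Jiang, Y.-L. Luo, S. Tang, Compressible Euler limit from Boltzmann equation with Maxwell reflection boundary condition in half-space, preprint, 2021.
\bibitem{JLT2} N. Jiang, Y.-L. Luo, S. Tang, Compressible Euler limit from Boltzmann equation with complete diffusive boundary condition in half-space, Trans. Amer. Math. Soc. 377 (2024).
\bibitem{KN} C. Kim, T. T. Nguyen, Validity of Prandtl's boundary layer from the Boltzmann theory, preprint, 2024.
\bibitem{LSU} O. Ladyzhenskaya, V. Solonnikov, N. Ural'tseva, Linear and Quasi-linear Equations of Parabolic Type, Amer. Math. Soc., 1968.
\bibitem{LXY} C.-J. Liu, F. Xie, T. Yang, Justification of Prandtl ansatz for MHD boundary layer, SIAM J. Math. Anal. 51 (2019).
\bibitem{LWX} L. Liu, S. Wang, L. Xu, Optimal decay rates to the contact wave for 1-D compressible Navier--Stokes equations, arXiv preprint, October 2023.
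\bibitem{Ni} T. Nishida, Fluid dynamical limit of the nonlinear Boltzmann equation to the level of the compressible Euler equation, Comm. Math. Phys. 61 (1978).
\bibitem{Ro} F. Rousset, Characteristic boundary layers in real vanishing viscosity limits, J. Differential Equations 210 (2005).
\bibitem{So} Y. Sone, Molecular Gas Dynamics: Theory, Techniques, and Applications, Birkh\"auser, 2007.
\end{thebibliography}

\end{document}
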